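# Exact results for the enhanced cohesion of matter on cylindrical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations for particular systems have found that atoms bind more strongly on a cylinder than on a plane. We prove general inequalities of this kind and show that the enhancement can be arbitrarily large. For the Lennard-Jones interaction, at any mass and for either statistics, every bound planar $N$-mer gains an energy of at least $Tr_{\min}^2/32R^2$, to leading order, on a cylinder of large radius $R$. Here $T$ is its kinetic energy and $r_{\min}$ locates the potential minimum. On a sheet corrugated into half-cylinders the enhancement is uniform in $N$, so it holds for bulk matter. For a hard core $\sigma$ with a very narrow well, the dimer threshold is multiplied by $[1-\min(2R/\sigma,\sigma/2R)^2]^{-1}$. At $2R=\sigma$, over a range of masses, we obtain the exact ground state energy for every $N$. The system is then a gas of strongly bound dimers, although nothing binds in one or two dimensions. We also prove that Coulomb binding is strictly monotonic in $R$.

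---

Gases adsorbed in carbon nanotubes form thin shells. The simplest model of such a shell confines the particles to an infinite cylinder of radius $R$ and lets them interact through their three-dimensional separations. Kostov, Cole, Mahan, Carraro and Glasser [1] found that this model does not simply interpolate between its planar and linear limits, which they called flatland and lineland. In their variational calculations, the binding of a Coulomb pair falls steadily with $R$ (see also [2]), while that of liquid $^4$He and of Lennard-Jones (LJ) dimers peaks near $R=0.7\sigma$. For the liquid the peak is 3.7 times the planar value. They proposed that enhancement is generic for potentials with a well. They left open whether a bound dimer implies a self-bound liquid on a cylinder, and whether the ground state can be a gas of dimers.

Similar enhancement has been found in further studies of dimers on cylinders and in nanotubes [3], of crystalline lattices [4] and of dimers on spheres [5]. A variational calculation by Carraro, reported in [6], gives a bound cylindrical $^3$He liquid. These are all computations for particular potentials and masses. To our knowledge, no enhancement inequality for general $N$ has been proved, and no quantum many-body ground state energy of the model is known exactly. This paper supplies both, in the course of treating four problems.

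That a chord is shorter than its arc is a known source of one-particle binding [7], and expansions of pair energies in the curvature appear in [1,2,8]. We also use Dyson's method of integrating along rays from the nearest neighbor [9], and the IMS localization identity [10].

For $N$ atoms of mass $M$ the Hamiltonian is

$$H_N=-\frac{\eta}{2}\sum_i\Delta_i+\sum_{i<j}V(r_{ij}),\tag{1}$$

where $\eta$ is $\hbar^2/M$ in the chosen units. We write $E_N$ for the bottom of its spectrum. The cohesive energy per atom is $\lim_{N\to\infty}(-E_N/N)$; the limit exists because $E_N$ is subadditive. The axial coordinate is $z$, and $s$ is arc length perpendicular to the axis.

We begin with the Coulomb pair, for which $H=-\frac12\Delta-1/r$ and $r^2=z^2+4R^2\sin^2(s/2R)$, with $|s|\le\pi R$.

**Theorem 1.** *The Coulomb binding energy $E_b(R)$ is strictly decreasing in $R$.*

*Proof.* The ground state $\psi$ is positive and unique. Rearrange it, at each $z$, into an even function that is nonincreasing in $|s|$. This preserves the norm and raises neither the kinetic nor the potential energy [11], so $\psi$ already has that form. Its restriction to $|s|\le\pi R'$ is therefore a trial function on any cylinder with $R'<R$. Integration by parts gives

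$$\int_{|s|<\pi R'}\Big[\tfrac12|\nabla\psi|^2-\frac{\psi^2}{r}+E_b(R)\psi^2\Big]=\int\psi\,\partial_s\psi\big|_{s=\pi R'}\,dz\le0 .$$

Replacing $R$ by $R'$ strictly reduces $r$ at every $s\ne0$. Hence $E_b(R')>E_b(R)$. ∎

The second problem is the cohesion of any number of atoms. We take $r_{\min}$ as the unit of length. We call a twice continuously differentiable $V$ a *single well* if

- $V'<0$ for $r<1$, $V'>0$ for $r>1$, and $V(\infty)=0$;
- $r|V'|$ stays bounded away from zero as $r\to0$;
- at large $r$, $V$ is concave and $|V|\le \text{const}\cdot rV'$.

The LJ potential and its $(m,n)$ generalizations qualify.

Besides the circular cylinder, we consider a corrugated sheet whose cross section is an infinite wave of semicircles of radius $R$, alternately above and below a line. It is curved like the cylinder, but an unlimited planar film fits on it without a seam.

**Theorem 2.** *Let $V$ be a single well and $\eta>0$. There are positive constants $c,C,R_0$, depending only on $V$ and $\eta$, such that for $R\ge R_0$, for every $N$, and for bosons or fermions of any spin,*

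$$E_N^{\rm sheet}\le\Big(1+\frac{c}{R^2}\Big)E_N^{\rm plane},\tag{2}$$

$$E_N^{\rm sheet}(\eta)\le E_N^{\rm plane}\Big(\eta\Big[1-\frac1{32R^2}+\frac C{R^3}\Big]\Big).\tag{3}$$

*Suppose also that the planar $N$-mer has a ground state, normalizable in the relative coordinates, with kinetic energy $T$. Then on the circular cylinder*

$$\liminf_{R\to\infty}R^2\big[E_N^{\rm plane}-E_N^{\rm cyl}\big]\ge\frac T{32}>0 .\tag{4}$$

The idea is that bending shortens a separation $r$ in proportion to $r^3$, while stretching lengthens it in proportion to $r$. We make the two balance at $r_{\min}$. Every pair then moves, on average, toward the minimum of the potential, and the stretch also lowers the kinetic energy.

*Proof.* The constants $c,C$ may change from line to line, but never depend on $N$, $R$ or the state. We take $R$ large.

We first bound the chord $\chi(u)$ of an arc of length $u$ of the cross section. Projection on the tangent at the midpoint gives $\chi\ge2R\sin(u/2R)$ for $u\le\pi R$. Longer arcs of the sheet advance at least $2R$ horizontally, so they have $\chi\ge2R$. An arc with $u\le\pi R$ has at least half its length on a single semicircle, and longer arcs can be cut into pieces with lengths between $\pi R/2$ and $\pi R$. The triangle inequality then gives

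$$\chi(u)\le u\,[1-c\min(u^2/R^2,1)].\tag{5}$$

Let $\Psi$ be any normalized planar state with finite energy $E$ and kinetic energy $T$. Rotate it, stretch its $s$ coordinates by

$$\lambda=1+\frac1{32R^2},$$

shift it along $s$, and lay it on the sheet. These operations preserve its statistics. A bar will denote the average over all rotations and over shifts through one period. The mean kinetic energy of the new state is

$$\tfrac12(1+\lambda^{-2})T=\Big[1-\frac1{32R^2}+O(R^{-4})\Big]T.\tag{6}$$

A pair with separation $(z,s)$ after the rotation, and $r^2=z^2+s^2$, ends at a distance $\tilde r$ given by $\tilde r^2=z^2+\chi(\lambda|s|)^2$. We treat three ranges of $r$, using a large fixed length $L$.

(i) For $r\le\frac12$,

$$\chi(\lambda|s|)\ge\lambda|s|\Big(1-\frac{\lambda^2}{96R^2}\Big)\ge|s|\Big(1+\frac1{64R^2}\Big).$$

Thus $\tilde r^2\ge r^2+s^2/32R^2$, while $\tilde r\le\lambda r<\frac34$. Since $-rV'\ge c$ on $(0,\frac34]$, we have $V(\tilde r)-V(r)\le-c\ln(\tilde r/r)$. The average of this is at most $-c/R^2$.

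(ii) For $\frac12\le r\le L$, we always have $\tilde r-r=O(R^{-2})$. Except for a fraction $O(1/R)$ of the shifts, both atoms lie on the same half-cylinder, and then

$$\tilde r-r=\frac1{rR^2}\Big(\frac{s^2}{32}-\frac{s^4}{24}\Big)+O(R^{-4}).$$

The averages of $s^2$ and $s^4$ are $r^2/2$ and $3r^4/8$. Therefore

$$\overline{V(\tilde r)}-V(r)=-\frac{r(r^2-1)V'(r)}{64R^2}+O(R^{-3}).\tag{7}$$

The leading term is nowhere positive, and it is at most $-c/R^2$ on $[2,L]$.

(iii) For $r\ge L$ we use (5). It provides a constant $s_1$ such that $\chi(\lambda|s|)\le|s|(1-R^{-2})$ when $|s|\ge s_1$. For smaller $|s|$ we use $\chi\le\lambda|s|$. In both cases $\chi^2\le s^2+(2s_1^2-s^2)/R^2$. Together with the lower bounds on $\chi$, this gives

$$1\le\tilde r\le\hat r\equiv r+\frac{2s_1^2-s^2}{2rR^2},$$

and $\hat r\ge r/2$. Choose $L\ge2$ so that $L^2\ge8s_1^2$ and the tail conditions on $V$ hold beyond $L/2$. Monotonicity and concavity give $V(\tilde r)\le V(\hat r)\le V(r)+V'(r)(\hat r-r)$. The mean change in $V$ is thus at most $-rV'/8R^2\le-c|V|/R^2$.

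Define $h(r)=1$ for $r\le\frac12$, $h(r)=|V(r)|$ for $r\ge2$, and $h(r)=0$ otherwise. The three ranges combine to

$$\overline{V(\tilde r)}-V(r)\le-\frac{c}{R^2}h(r)+\frac C{R^3}\mathbf 1_{r\le2}.\tag{8}$$

The last term must be controlled uniformly in $N$. Let $n_x$ count the pairs at distance at most $x$ in the plane, and let $n_*$ count the atoms that have a neighbor within distance 2. Tile the plane by squares of side $\frac13$, and let $m_Q$ of those $n_*$ atoms lie in the square $Q$. Each square is within distance 2 of a bounded number of others, so

$$n_2\le C\sum_Qm_Q^2\le C(n_*+2n_{1/2}).$$

Now fix all atoms but the $i$th, and divide the plane into the Voronoi cells of the fixed atoms. On each ray from the center of a cell, and for any $x\le2$,

$$\int_0^x|f|^2r\,dr\le C\int_0^x\big(|f'|^2+\mathbf 1_{r\le1/2}|f|^2\big)r\,dr .$$

This is trivial for $x\le\frac12$. Otherwise it follows by integrating $f'$ from a point of $[\frac14,\frac12]$ and averaging over that point. Apply it to $\Psi$, stopping each ray at distance 2 or at the cell boundary. Summing over cells and over $i$ gives $\langle n_*\rangle\le C(T+\langle n_{1/2}\rangle)$. Hence

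$$\langle n_2\rangle\le C(T+U),\qquad U\equiv\Big\langle\sum_{i<j}h(r_{ij})\Big\rangle .\tag{9}$$

By (6), (8) and (9), the mean energy of the transplanted state satisfies

$$\overline E\le E-\Big(\frac1{32R^2}-\frac C{R^3}\Big)T-\frac c{R^2}U.\tag{10}$$

Since $E_N^{\rm sheet}\le\overline E$, dropping $U$ and minimizing over $\Psi$ proves (3). Equation (9) also gives

$$-E\le|V(1)|\langle n_2\rangle+U\le C(T+U).$$

With this, (10) implies $\overline E\le(1+c/R^2)E$, which proves (2).

For the circular cylinder, let $\Phi$ be the planar ground state and put $X^2=\sum_i|\mathbf x_i-\mathbf x_{\rm cm}|^2$. Multiply $\Phi$ by a smooth cutoff $\zeta(X/R)$, equal to 1 for $X\le R/2$ and to 0 for $X\ge R$. The cost is

$$\langle\zeta\Phi,(H_N-E_N^{\rm plane})\zeta\Phi\rangle=\frac\eta2\int|\nabla\zeta|^2|\Phi|^2\le\frac C{R^2}\int_{X>R/2}|\Phi|^2=o(R^{-2}).$$

The norm of $\zeta\Phi$ tends to 1 and its kinetic energy tends to $T$.

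After stretching, all separations are at most $\sqrt2\lambda R<\pi R$. This function of the relative coordinates can therefore be wrapped on the cylinder without ambiguity. A broad factor in the axial center of mass normalizes it at arbitrarily small cost. Estimates (6) and (8) are unchanged, and (9) extends to translation-invariant states by the same use of a broad center-of-mass factor. So (10) holds, and (4) follows. ∎

By (2), whenever planar LJ matter has a positive cohesive energy per atom, the corrugated sheet has a strictly larger one. This requires no knowledge of whether the ground state is liquid or solid. By (3), bending is worth at least a relative increase of $r_{\min}^2/32R^2$ in the mass, to leading order.

For the LJ dimer, a one-dimensional wave function $u(r)$ yields the planar trial function $u/\sqrt r$, whose energy is lower by $\langle\eta/4r^2\rangle$. Thus, at every mass for which the planar dimer exists, the binding on a large cylinder exceeds both its flatland and lineland values.

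The third problem is the size of the enhancement, as measured by the threshold $\eta_t$ below which a dimer is bound. From here on we use a hard core with a square well. We take the core diameter $\sigma$ and the well depth as units, so that $\eta$ is the de Boer parameter of [1]:

$$V=\infty\ \ (r<1),\qquad V=-1\ \ (1\le r\le1+\delta),\qquad V=0\ \ (r>1+\delta).$$

We assume $\delta\le0.1$. We write $D=2R$, and $B=-E_2$ for the binding energy of the dimer on the cylinder.

**Theorem 3.** *As $\delta\to0$, the threshold in the plane and on the line is asymptotic to $4\delta^2/\pi^2$. For fixed $D\ne1$,*

$$\lim_{\delta\to0}\frac{\eta_t(R)}{\eta_t(\infty)}=\frac1{1-\min(D,1/D)^2}.\tag{11}$$

*For $D=1$,*

$$\frac{4\delta}{5\pi^2}\le\eta_t\le\frac{4(2\delta+\delta^2)}{\pi^2},\qquad B\ge1-\frac{5\pi^2\eta}{4\delta}.\tag{12}$$

*Proof.* The relative Hamiltonian is $-\eta\Delta+V$. So $\eta_t$ is the supremum of $\int_{\rm well}|\psi|^2\big/\int|\nabla\psi|^2$ over functions vanishing in the core.

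Let $\rho=D|\sin(s/D)|$ be the transverse chord. Differentiating $r^2=z^2+\rho^2$ gives

$$|\nabla r|^2=1-\frac{\rho^4}{D^2r^2}.$$

On the contact curve $r=1$, the largest value of $\rho$ is $\min(1,D)$. The least value of $|\nabla r|^2$ on that curve is therefore $\gamma=1-\min(D,1/D)^2$.

For $D\ne1$ we have $\gamma>0$. Near the contact curve we may then use orthogonal coordinates $(r,\tau)$, where $\tau$ labels the gradient lines of $r$. Across the well, the area element and $|\nabla r|$ change by factors $1+O(\delta)$. On each gradient line we apply

$$\int_0^w|f|^2\le\frac{4w^2}{\pi^2}\int_0^w|f'|^2\qquad(f(0)=0),\tag{13}$$

with $w=\delta$. This gives $\eta_t\le(4\delta^2/\pi^2\gamma)[1+O(\delta)]$.

Conversely, take $\psi=g(\tau)f((r-1)/\delta)$. Let $f(y)=\sin(\pi y/2)$ on $[0,1]$, and let it fall linearly to zero on $[1,1+K]$. The $\tau$ derivative contributes $O(\delta)$ to $\int|\nabla\psi|^2$, against order $1/\delta$ from the $r$ derivative. Let $\delta\to0$, then $K\to\infty$, and then concentrate $g$ where $|\nabla r|^2=\gamma$. This gives $\liminf\eta_t/\delta^2\ge4/\pi^2\gamma$. The same argument applies to the plane and the line, with $\gamma=1$. This proves (11).

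For $D=1$, let $t$ be arc length from the antipode, so that $r^2=1+z^2-\sin^2t$. The triangle $|t|<z<\sqrt{2\delta}$ lies in the well. It is a right isosceles triangle with legs $2\sqrt\delta$, so its lowest Dirichlet eigenvalue is $5\pi^2/4\delta$. This gives both lower bounds in (12). At fixed $t$, the well extends along $z$ at most $\sqrt{2\delta+\delta^2}$ beyond the core, so (13) gives the upper bound. ∎

Equation (11) is a closed-form counterpart, for narrow wells, of the threshold curve computed in [1]. Near the best orientation of the bond, a displacement along the surface changes $r$ only slowly, and the vibrating mass is effectively multiplied by $1/\gamma$. At $2R=\sigma$ the threshold is enhanced by a factor of order $1/\delta$, which has no upper limit.

The fourth problem is the many-body ground state near this radius.

**Theorem 4.** *Consider bosons or spin-$\frac12$ fermions with the square-well interaction. Let $|D-1|\le0.05$ and $A=10^6$.*

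*(a) If $\eta\ge3\delta^2$, then $E_N=0$ for every $N$, both in the plane and on the line.*

*(b) If $\eta\ge A\delta^2$ and $B\ge A\eta$, then on the cylinder*

$$E_N=-\lfloor N/2\rfloor B\qquad\text{for every }N.\tag{14}$$

*(c) If $\eta<\delta^2/32\pi^2$, the cohesive energy per atom on the cylinder exceeds $B/2$.*

For $D=1$, (12) shows that the hypotheses of (b) hold, with $B\ge\frac12$, throughout the range

$$A\delta^2\le\eta\le\delta/25 .$$

The ratio of its endpoints grows without limit as the well narrows. In this range the cohesive energy per atom is exactly $B/2$, at least a quarter of the well depth, whereas in flatland and lineland it is zero.

*Proof of (a) and (c).* In the plane or on the line, an atom has at most six others in its well, since $\delta\le0.1$. The potential energy is thus at least $-3$ times the number of atoms whose nearest neighbor is within $1+\delta$. Apply (13) along rays in the Voronoi cells, starting at the core. The probability that atom $i$ has such a neighbor is then at most $(1+\delta)(4\delta^2/\pi^2)\|\nabla_i\Psi\|^2$. Three times this is at most $\frac\eta2\|\nabla_i\Psi\|^2$, which proves (a).

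For (c), put the atoms in the Dirichlet ground states of squares of side $\delta/4$, spaced by $1+\delta/2$ along a line parallel to the axis. Successive atoms always lie in each other's wells. The energy per atom tends to $-1+16\pi^2\eta/\delta^2<-\frac12\le-B/2$. ∎

*Proof of (b).* The lowest two-body state is spatially symmetric, so it is available both to bosons and to fermions in a spin singlet. Widely separated dimers then give $E_N\le-\lfloor N/2\rfloor B$.

For the converse, let $N\ge3$. Let $\Psi$ be any smooth normalized function with compact support outside the cores; no symmetry is assumed. Put

$$a=0.1,\qquad b=30\delta,\qquad\kappa=\sqrt{B/\eta}\ge10^3 .$$

Since $B\le1$, we have $\delta\le10^{-6}$, and so $b<a/10$.

*Step 1: matching the atoms.* Among three points on a circle of diameter $D$, two are within $\sqrt3D/2$ of each other. Any three atoms therefore span an axial length of at least

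$$\sqrt{1-3D^2/4}>4a .\tag{15}$$

For a pair $\{i,j\}$, let $z=z_i-z_j$ and $Z=(z_i+z_j)/2$, and define

$$d=\min_{k\ne i,j}|z_k-Z|,\qquad\ell=\max(a,\;d/4-1).$$

Call the pair *matched* if $|z|<\ell$. If a matched pair has $\ell>a$, it is isolated: every other atom is axially farther than $3\ell+4$ from both members.

Matched pairs are disjoint. Indeed, suppose that $\{i,j\}$ and $\{j,k\}$ are both matched. By (15) they cannot both have $\ell=a$. If $\ell_{ij}>a$, isolation gives $\ell_{jk}>3\ell_{ij}+4$. Isolation of $\{j,k\}$ then gives $\ell_{ij}>3\ell_{jk}+4$, a contradiction. In particular, there are at most $\lfloor N/2\rfloor$ matched pairs.

*Step 2: the energy of a matched pair.* Write $\partial_k=\partial/\partial z_k$. The axial kinetic energy of a pair splits as

$$\tfrac\eta2\big(|\partial_i\Psi|^2+|\partial_j\Psi|^2\big)=\eta|\partial_z\Psi|^2+\tfrac\eta4|\partial_Z\Psi|^2 .\tag{16}$$

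Fix $Z$ and all other atoms, which fixes $d$ and $\ell$. Regard $\Psi$ as a function $f$ of $(z,s_i,s_j)$, and define

$$Q(f)=\int_{|z|<\ell}\Big[\eta|\partial_zf|^2+\tfrac\eta2|\partial_{s_i}f|^2+\tfrac\eta2|\partial_{s_j}f|^2+(V(r_{ij})+B)|f|^2\Big].$$

We claim that

$$Q(f)\ge\frac\eta2\int_{3\ell/4<|z|<\ell}|\partial_zf|^2-\frac{\eta}{64d^2}\int_{|z|<a}|f|^2 .\tag{17}$$

Choose a continuous angle $\omega(|z|)$ that vanishes on $[0,a/4]$, is linear on $[a/4,a/2]$, equals $\frac\pi2\exp[-\frac{2\kappa}\pi(\frac{3\ell}4-|z|)]$ on $[a/2,3\ell/4]$, and equals $\frac\pi2$ beyond. The IMS identity is

$$Q(f)=Q(f\cos\omega)+Q(f\sin\omega)-\eta\int\omega'^2|f|^2 .$$

The function $f\cos\omega$, extended by zero, is a trial function for an isolated dimer. Hence $Q(f\cos\omega)\ge0$.

Next put $g=f\sin\omega$. At fixed $s_i,s_j$, the part of the well with $z\ge a/4$ is an interval of length at most $3\delta/(a/2)=60\delta$. The function $g$ vanishes at its inner end, which lies either on the core or at $z=a/4$. The same holds for negative $z$. By (13), half of the term $\eta|\partial_zg|^2$ dominates the well, so

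$$Q(g)\ge\frac\eta2\int_{3\ell/4<|z|<\ell}|\partial_zf|^2+B\int_{|z|<\ell}\sin^2\!\omega\,|f|^2 .$$

For $|z|>a/2$ we have $|\omega'|\le2\kappa\omega/\pi\le\kappa\sin\omega$, so the last term pays for the localization error there. For $|z|<a/2$ we have $\omega'^2\le(20\pi)^2e^{-\kappa\ell/\pi}$. This is less than $1/64d^2$, because $d\le44\ell$, $\ell\ge0.1$ and $\kappa\ge10^3$. This proves (17).

*Step 3: the unused kinetic energy.* Call an atom *free* if it belongs to no pair with $|z|<3\ell/4$. Define

$$S_1=\sum_j\int_{j\ \rm free}|\partial_j\Psi|^2,\qquad S_2=\sum_{\rm pairs}\int_{|z|<a}|\partial_Z\Psi|^2 .$$

Three positive terms remain available: the axial kinetic energy of unmatched atoms, the $Z$ kinetic energy of matched pairs, and the first term of (17). By (16), their sum is at least $\frac\eta4S_1+\frac\eta8S_2$.

For a pair with $|z|<a$, (15) forces $\Psi$ to vanish whenever $Z$ equals the axial coordinate of another atom. Hardy's inequality on the intervals cut out by these zeros gives

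$$\int\frac{|\Psi|^2}{d^2}\,dZ\le4\int|\partial_Z\Psi|^2\,dZ .$$

The error terms in (17) therefore total at most $\frac\eta{16}S_2$.

It remains to treat the attraction within unmatched pairs. Call $j$ *exposed* if there is an $i$ with $z_i<z_j$ and $r_{ij}\le1+\delta$ such that $\{i,j\}$ is unmatched. By (15), each $j$ has at most five such partners. Collecting terms,

$$\langle H_N\rangle+\lfloor N/2\rfloor B\ge\frac\eta4S_1+\frac\eta{16}S_2-5\sum_j{\rm Prob}(j\text{ exposed}).\tag{18}$$

*Step 4: exposed atoms.* An exposed atom and its partner satisfy $z_j-z_i\ge a$. Lowering $z_j$ by $b$ reduces $r_{ij}^2$ by more than $ab=3\delta$. This takes the pair into the core, where $\Psi=0$. Hence $|\Psi|^2$ at the initial point is at most $b$ times the integral of the squared derivative of $\Psi$ along the displacement. We choose the displacement so that this derivative is counted in $S_1$ or $S_2$.

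Suppose first that some $k$ has $|z_j-z_k|<0.9a$. Then $k\ne i$, and we lower $j$ and $k$ together. They keep $|z|<a$, so the derivative is counted in $S_2$. Integrate over initial points and sum over the ordered pairs $(j,k)$. These cases contribute at most $2b^2S_2$ to the sum of probabilities.

Otherwise we lower $j$ alone. Its axial distance from every other atom stays above $0.8a$, and we claim that it stays free. If not, at some stage it belongs to a pair with $0.8a<|z|<3\ell/4$. That pair has $\ell>a$ and is isolated, so its other member must be the nearby atom $i$. But $\{i,j\}$ began with $|z|\ge\ell$, and during the move $|z|$ changes by at most $b$ and $\ell$ by at most $b/8$. Thus $|z|\ge\ell-9b/8>3\ell/4$ throughout, a contradiction. These cases contribute at most $b^2S_1$.

The right side of (18) is consequently at least

$$\Big(\frac\eta4-5b^2\Big)S_1+\Big(\frac\eta{16}-10b^2\Big)S_2 .$$

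Both coefficients are positive, since $b^2=900\delta^2$ and $\eta\ge10^6\delta^2$. This proves (14). ∎

Equation (14) says that no trimer, larger cluster or liquid lies below the separated dimers. The gas of dimers, one of the three possibilities raised in [1] for $^3$He, is therefore realized in this model, and even for bosons. On a cylinder, then, a bound Bose dimer does not imply a self-bound liquid, in contrast with the behavior reported in one and two dimensions [1,12]. Part (c) shows that the dimer gas gives way to more strongly bound matter when $\eta$ falls to order $\delta^2$.

To summarize, slight cylindrical curvature strengthens every planar cluster bound by a single-well potential, whatever its size, mass or statistics. On a corrugated sheet the same is true of bulk matter. For narrow wells the enhancement of the dimer threshold is given by (11), and near $2R=\sigma$ it produces a ground state whose energy is known exactly for every $N$.

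Some questions remain open. The radius needed in (4) may depend on $N$, so enhancement of the infinite LJ fluid on a circular cylinder is not proved here, nor is the optimum $R\approx0.7\sigma$. Theorem 4(b) excludes the weakly bound range $B<A\eta$ next to the dimer threshold. Its constant $A$, which we have not optimized, also restricts it to wells far narrower than that of helium, so it does not decide the ground state of real $^3$He.
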